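\documentclass[11pt]{article}
\usepackage{natbib}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\bigO}{\mathcal{O}}
\newcommand{\win}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\mM}{minMax}

\title{\bf Computing equal-length proportional allocations\\with the optimal number of cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In many cake cutting applications, the shares have to be of equal size besides being valuable to their owners. Kawase, Roy, and Sanpui recently proved that $n$ agents can always get pieces of length $1/n$ and value at least $1/n$ using $2n-2$ cuts, and that this number is optimal. Their proof relies on equivariant topology. For general $n$, their moving-knife procedure needs $\bigO(n\log n)$ cuts, and their polynomial-time algorithm needs $\bigO(n^2/\epsilon)$ cuts to reach accuracy $\epsilon$.

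We close this gap between existence and computation. For every $n$, we give a two-knife procedure that makes at most $2n-2$ cuts. It runs exactly in polynomial time for piecewise constant densities. It also gives a new existence theorem, in which valuations are arbitrary continuous set functions and every agent gets her minMax share. In the Robertson--Webb model, we reach accuracy $\epsilon$ with $2n-2$ cuts in polynomial time, using $\bigO(n^2+n\log n\log(n/\epsilon))$ queries instead of $\bigO(n^2/\epsilon)$. We complement this with a lower bound of $\Omega(n\log(1/\epsilon))$ queries for small $\epsilon$.
\end{abstract}

\section{Introduction}
Cake cutting is the standard model for dividing a heterogeneous resource, and {\em proportionality} is its oldest fairness requirement \citep{S48}: each of the $n$ agents should get a piece that is worth at least $1/n$ of the whole to her. Often, the size of the shares is not negotiable. The co-owners of a holiday home have the right to equally many days, even though they rank the seasons differently. Following the work of \citet{BELS25} on fair division with market values, we consider {\em equal-length} allocations of the cake $[0,1]$, in which every piece has length exactly $1/n$.

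Proportional allocations of this kind cannot always consist of connected pieces, so it is natural to minimize the number of cuts. \citet{KRS26} showed that the worst-case optimum is exactly $2n-2$. Their proof invokes a necklace splitting theorem along the prime factorization of $n$ and does not give an efficient way to find the allocation. Their algorithms lose either in the number of cuts or in efficiency. With two moving knives, they attain $2n-2$ cuts when $n$ is a power of two, and $\bigO(n\log n)$ cuts otherwise. In the query model of \citet{RW98}, where they prove that an error $\epsilon>0$ in the values is unavoidable, they attain $2n-2$ cuts with $\bigO(n^2/\epsilon)$ queries. Their polynomial-time alternative uses $\bigO(n^3/\epsilon)$ queries and $\bigO(n^2/\epsilon)$ cuts. This leaves open whether the optimal number of cuts can be attained for all $n$ by a moving-knife procedure, or by an efficient algorithm.

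We answer both questions affirmatively. Our procedure keeps the unallocated cake divided into consecutive parts of length $1/n$. If each part is acceptable to somebody, a {\em matching} serves some of the agents without harming the rest. Otherwise, we {\em slide} a part that nobody accepts towards a neighbouring part until the first agent accepts it. Either way, serving an agent costs at most two cuts. For explicitly given piecewise constant densities, the procedure is an exact polynomial-time algorithm.

Additivity plays almost no role in the analysis. As a result, we obtain a new existence theorem as well. For every $n$ and for arbitrary continuous valuations, which may be neither additive nor monotone, $2n-2$ cuts suffice for an equal-length allocation that gives each agent her {\em minMax share}. This share is the value of her favourite piece in the equal-length partition with at most $2n-2$ cuts that is worst for her.

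Finally, we study the Robertson--Webb query complexity of reaching error $\epsilon$ with $2n-2$ cuts. We present a polynomial-time protocol with $\bigO(n^2+n\log n\log(n/\epsilon))$ queries, an exponential improvement in the dependence on $\epsilon$. We also show that deterministic protocols need $\Omega(n\log(1/\epsilon))$ queries when $\epsilon$ is at most a sufficiently small inverse polynomial in $n$. As $\epsilon$ tends to zero, the two bounds are within a factor of $\bigO(\log n)$. All our results concern proportionality and its generalizations. They do not settle the question of \citet{BELS25} whether $\bigO(n)$ cuts suffice for equal-length {\em envy-free} allocations.

\subsection{Related work}
\citet{BELS25} obtained equal-length envy-free, and hence proportional, allocations with $n(n-1)$ cuts. \citet{JPZ21} combined the necklace splitting theorem of \citet{A87} with subjective preferences. Their theorem gives equal-length envy-free allocations with $2n-2$ cuts when $n$ is a prime power. \citet{KRS26}, whose work is the closest to ours, apply it recursively to get proportionality for all $n$. That recursion uses additivity in an essential way.

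The minMax share is due to \citet{BM23}. They guarantee it, without a length constraint, through a rule that relies on the topological equipartition theorem of \citet{AK23}. Our proof needs only the intermediate value theorem and a matching argument.

The ingredients of our procedure are classical. Serving some agents with pieces that the others do not want is the idea of the lone divider method \citep{K67}; we use the matching lemma that \citet{AS22} formulated for it. Moving a knife until the first agent is satisfied goes back to \citet{DS61}, and moving two knives to \citet{A82}. \citet{KRS26} also combine two knives with matchings in their $\bigO(n\log n)$-cut procedure, where the knives keep the {\em value} of an agent fixed. Our observation is that no agent ever has to equalize values: a partition by length alone supplies either the matching or the starting point of a slide. The halving step in Section~\ref{sec:rw} is an approximate version of their procedure for powers of two. Our lower bound uses an adversary that hides the solution in shrinking intervals, a method that \citet{BN22} applied to other cake cutting problems.

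\subsection{Roadmap}
Section~\ref{sec:prelim} contains the definitions and the matching lemma. The two-knife procedure and its consequences appear in Section~\ref{sec:alg}. The Robertson--Webb protocol is given in Section~\ref{sec:rw} and the lower bound in Section~\ref{sec:lower}. Section~\ref{sec:open} lists the questions that remain.

\section{Preliminaries}\label{sec:prelim}
There are $n\geq 2$ agents, and $\lambda$ denotes length. A {\em piece} is a finite union of subintervals of $[0,1]$; we identify pieces that differ in finitely many points. The {\em cuts} of a partition of the cake into pieces are the points of $(0,1)$ that lie on the boundary of some piece. A partition is {\em admissible} if it consists of $n$ pieces of length $1/n$ and has at most $2n-2$ cuts. An admissible {\em allocation} $X=(X_1,\dots,X_n)$ is an admissible partition in which agent $i$ gets $X_i$.

Agent $i$ has a real-valued valuation $v_i$ over pieces. Valuations are always {\em continuous}: for every $r$, the value $v_i([a_1,b_1]\cup\dots\cup[a_r,b_r])$ depends continuously on the endpoints $a_j\leq b_j$. We call $v_i$ {\em additive} if it is a nonatomic probability measure, and then write $F_i(x)=v_i([0,x])$. For additive valuations, $X$ is {\em $\epsilon$-proportional} if $v_i(X_i)\geq 1/n-\epsilon$ for every $i$, and {\em proportional} if this holds with $\epsilon=0$. For general valuations, we define
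$$\mM_i=\min_{(Y_1,\dots,Y_n)\text{ admissible}}\ \max_{j}\ v_i(Y_j).$$
An admissible partition is described by points $0\leq x_1\leq\dots\leq x_{2n-2}\leq 1$ and one of finitely many labellings of the intervals between them. The length constraints are closed, so the minimum is attained. \citet{BM23} minimize over all partitions into $n$ parts, so our share is at least theirs. For additive valuations, $\mM_i\geq 1/n$.

For a piece $C$ and $0\leq s\leq t\leq\lambda(C)$, let
$$C\win{s}{t}=\{x\in C: s\leq\lambda(C\cap[0,x])\leq t\}.$$
We call this piece a {\em window} of $C$. It has length $t-s$ and equals $C\cap[y,z]$ for two points $y$ and $z$, its {\em ends}. Hence, splitting $C$ into a window and the rest creates at most two new cuts, no matter how many intervals $C$ has. For fixed $\ell$, the value $v_i(C\win{s}{s+\ell})$ is continuous in $s$. Indeed, the window meets each interval of $C$ in a possibly degenerate interval whose endpoints move continuously.

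In the Robertson--Webb model, additive valuations are accessed through two types of queries. An {\sc Eval} query returns $v_i([x,y])$ for given $x$ and $y$. A {\sc Cut} query returns a point $y$ with $v_i([x,y])=\alpha$ for given $x$ and $\alpha$. Queried points do not count as cuts unless they are cuts of the final allocation. A {\em two-knife query} moves a window of fixed length continuously along a piece, and stops as soon as one of the participating agents values the window at least as much as a threshold specified for her. This is the {\sc MoveLength} query of \citet{KRS26}, in the special case where one satisfied agent stops the knives.

We say that a threshold $\theta$ is {\em safe} for agent $i$ if the following holds for every admissible partition and every (possibly empty) set of fewer than $n$ of its pieces: if each piece in the set is worth at most $\theta$ to her, then some piece outside the set is worth at least $\theta$ to her. For an additive valuation, $1/n$ is safe by averaging. For any valuation, every $\theta<\mM_i$ is safe, since each admissible partition has a piece that is worth strictly more than $\theta$.

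The next lemma is a special case of a result of \citet{AS22}. We include the short proof.

\begin{lemma}[\citealp{AS22}]\label{lem:matching}
Consider a bipartite graph with $k\geq 1$ agents on one side and $k$ pieces on the other, in which every piece has a neighbour. One can find in polynomial time a non-empty matching such that no unmatched agent is adjacent to a matched piece.
\end{lemma}

\begin{proof}
Let $M$ be a maximum matching. If it is perfect, we are done. Otherwise, let $U$ consist of the unmatched agents and all agents that can be reached from them by alternating paths. Since there is no augmenting path, every piece adjacent to $U$ is matched, and its partner belongs to $U$. Let $M'$ consist of the edges of $M$ whose agent is not in $U$. The agents left unmatched by $M'$ are exactly those of $U$, and they are adjacent to no piece of $M'$. Finally, a piece that is unmatched in $M$ has a neighbour, and this neighbour is not in $U$. So, $M'$ is non-empty.
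\end{proof}

To see the idea of the procedure, consider two agents with additive valuations and the two halves $[0,1/2]$ and $[1/2,1]$. Each agent accepts (i.e., values at least $1/2$) one of them or both. If each half is accepted by somebody, the agents can be given distinct halves that they accept. Otherwise, both reject the same half. We move it towards the other half and stop when an agent values it at exactly $1/2$. She takes it, and the complement is worth at least $1/2$ to the other agent.

\section{A procedure with $2n-2$ cuts}\label{sec:alg}
The same two cases suffice for any number of agents. The procedure only hands out pieces that the agents who are still waiting can afford to lose. By safety, every waiting agent then accepts some part of the remaining cake. So, whenever a part is rejected by everyone, there are two neighbouring parts between which we can slide.

We now give the details. The input includes a safe threshold $\theta_i$ for each agent $i$. She {\em accepts} a piece $S$ if $v_i(S)\geq\theta_i$. The procedure maintains the set $A$ of {\em waiting} agents and the {\em free cake} $C$, which has length $k/n$ for $k=|A|$. Initially, all agents are waiting and $C=[0,1]$. The {\em slots} of $C$ are the windows
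$$W_j=C\win{(j-1)/n}{j/n},\qquad j=1,\dots,k.$$
A slot is {\em wanted} if some waiting agent accepts it. As long as $A$ is non-empty, the procedure executes one of the following steps.
\begin{itemize}
\item {\em Matching step.} If all slots are wanted, apply Lemma~\ref{lem:matching} to the graph that joins each waiting agent to the slots she accepts. Give each matched agent her slot.
\item {\em Sliding step.} Otherwise, choose two consecutive slots, of which exactly one is wanted. Move a window of $C$ of length $1/n$ from the unwanted slot towards the wanted one. Stop at the first position at which some waiting agent accepts the window, and give it to one such agent.
\end{itemize}
In both cases, the agents who were served leave $A$ and their pieces are removed from $C$.

\begin{lemma}\label{lem:main}
The procedure is well defined. It returns an admissible allocation $X$ with $v_i(X_i)\geq\theta_i$ for every agent $i$.
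\end{lemma}

\begin{proof}
We show that the following statements hold before and after every step, where $k$ is the current number of waiting agents.
\begin{itemize}
\item[(a)] Each allocated piece has length $1/n$ and is accepted by its owner.
\item[(b)] Each allocated piece is worth at most $\theta_i$ to every waiting agent $i$.
\item[(c)] The allocated pieces have at most $2(n-k)$ boundary points in $(0,1)$ in total.
\end{itemize}
They are trivial initially. Suppose that they hold at some moment with $k\geq 1$. The allocated pieces and the slots form a partition of the cake, which we call the {\em current partition}.

\begin{claim}\label{claim:current}
The current partition is admissible, and some slot is wanted.
\end{claim}

\begin{proof}
All its pieces have length $1/n$. Every boundary point of $C$ in $(0,1)$ is a boundary point of an allocated piece, and $k-1$ further points divide $C$ into slots. By (c), the number of cuts is at most
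$$2(n-k)+k-1=2n-k-1\leq 2n-2.$$
Now, take a waiting agent $i$. By (b), the $n-k<n$ allocated pieces are worth at most $\theta_i$ each to her. As $\theta_i$ is safe, she accepts one of the slots.
\end{proof}

If all slots are wanted, Lemma~\ref{lem:matching} applies and at least one agent is served. The agents who keep waiting accept none of the matched slots. Hence, (a) and (b) are preserved.

If some slot is unwanted, Claim~\ref{claim:current} implies that there are two consecutive slots of which exactly one is wanted. The continuous function
$$g(s)=\max_{i\in A}\left\{v_i(C\win{s}{s+1/n})-\theta_i\right\}$$
is negative at the position of the unwanted slot and non-negative at the position of the wanted one. So, the window stops at a position $s$ with $g(s)=0$. Its recipient accepts it, and no waiting agent values it above her threshold. Again, (a) and (b) are preserved.

In both cases, each newly allocated piece is a window of $C$. Its boundary points in $(0,1)$ are among its two ends and the boundary points of earlier pieces. This preserves (c).

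Every step serves an agent, so the procedure terminates. A sliding step requires $k\geq 2$ and serves one agent only. Thus, the last step is a matching step that allocates all remaining slots. The output is therefore the current partition before that step, which is admissible by Claim~\ref{claim:current}. The bound on the values is statement (a).
\end{proof}

\subsection{Additive valuations}
For additive valuations, we use $\theta_i=1/n$. There are at most $n-1$ sliding steps, each of which is a single two-knife query. To know which slots a waiting agent $i$ accepts, it suffices to know $F_i$ at the cuts of the current partition. Initially, these are the $n-1$ points $j/n$. A matching step does not change the current partition. A sliding step that allocates a window $S\subseteq W_j\cup W_{j+1}$ replaces these two slots by the single slot $(W_j\cup W_{j+1})\setminus S$ and leaves the other slots as they are. So, only the two ends of $S$ are new. Overall, each agent is asked about at most $3(n-1)$ points.

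Next, suppose that the valuations have piecewise constant densities, given explicitly by rational breakpoints and heights. The function $s\mapsto v_i(C\win{s}{s+1/n})$ is then piecewise linear. Its slope changes only when an end of the window meets a breakpoint of the density or a boundary point of $C$. Hence, the stopping position can be computed by scanning polynomially many linear segments.

It remains to bound the size of the numbers. Let $D$ be the product of $n$ and all denominators in the input, and let $H$ be the largest height. Assume that all cuts of the current partition are multiples of $1/Q$, where $D$ divides $Q$; initially, $Q=D$. Then, the linear segments start at multiples of $1/Q$, and the values at these positions are multiples of $1/(QD)$. Each slope has the form $p/D$ for an integer $p$ with $|p|\leq DH$. The window stops on a segment with $p\neq 0$, at a multiple of $1/(Q|p|)$, and its ends are multiples of $1/(Q|p|)$ as well. So, each step multiplies $Q$ by at most $DH$, and all numbers have polynomial bit length. We have proved the following.

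\begin{theorem}\label{thm:knife}
For any number $n$ of agents with additive valuations, an equal-length proportional allocation with at most $2n-2$ cuts can be found with at most $n-1$ two-knife queries and at most $3n(n-1)$ {\sc Eval} queries. For explicitly given rational piecewise constant densities, such an allocation can be computed exactly in polynomial time.
\end{theorem}

The number of cuts is optimal in the worst case, by the lower bound of \citet{KRS26}.

\subsection{General valuations}
For general valuations, we run the procedure with the safe thresholds $\theta_i=\mM_i-1/r$ for $r=1,2,\dots$. Each output is described by $2n-2$ points and a labelling of the intervals between them. Along a subsequence, the labelling is constant and the points converge. The limit is an admissible allocation and, by continuity, the values of the pieces converge too. This gives the next statement.

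\begin{theorem}\label{thm:general}
For any number $n$ of agents with continuous valuations, there is an equal-length allocation $X$ with at most $2n-2$ cuts such that $v_i(X_i)\geq\mM_i$ for every agent $i$.
\end{theorem}

Theorem~\ref{thm:general} can also be phrased without numerical values. Let each agent $i$ have a family $\mathcal{A}_i$ of acceptable pieces, closed with respect to the distance $\lambda(S\triangle T)$, such that every admissible partition contains a piece of $\mathcal{A}_i$. Let $v_i(S)$ be minus the distance of $S$ from $\mathcal{A}_i$. Then $\mM_i=0$, and we get an admissible allocation with $X_i\in\mathcal{A}_i$ for every $i$. For prime powers $n$, this follows from the theorem of \citet{JPZ21}, which even allows acceptability to depend on the whole partition. So, when length is the only measure to be equalized and acceptability depends on the piece alone, the prime-power assumption is not needed.

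\section{A Robertson--Webb protocol}\label{sec:rw}
From now on, valuations are additive and $0<\epsilon<1$. We replace the continuous motion of the knives by a search. Halving the range of positions would not work, as densities can be unbounded. Instead, we shrink the total value that the knives can still sweep. To keep the number of expensive searches small, we also split the agents into two equal groups whenever their number is even.

The protocol uses the precision $\delta=\epsilon/n$. It works recursively on a piece $C$ of length $k/n$ and a set $A$ of $k$ agents. It always knows $F_i$ at the boundary points of $C$ for every $i\in A$. Consequently, the non-decreasing function $s\mapsto v_i(C\win{0}{s})$ can be evaluated with one {\sc Eval} query, and a position at which it takes a given value can be found with one {\sc Cut} query.

\begin{lemma}\label{lem:search}
Fix $\ell\leq\lambda(C)$ and write $S(s)=C\win{s}{s+\ell}$. Suppose that each position $s$ is classified as {\em high} or {\em low} according to the values $v_i(S(s))$ for $i\in A$, and that a position of each type is known. With $\bigO(k\log(n/\epsilon))$ queries, one can find a low position $s$ and a high position $s'$ such that $|v_i(S(s))-v_i(S(s'))|\leq\delta$ for every $i\in A$.
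\end{lemma}

\begin{proof}
We maintain two positions $a<b$ of different types, and the potential
$$\Phi=\sum_{i\in A}v_i(C\win{a}{b})+\sum_{i\in A}v_i(C\win{a+\ell}{b+\ell})\leq 2k.$$
Since $v_i(S(b))-v_i(S(a))=v_i(C\win{a+\ell}{b+\ell})-v_i(C\win{a}{b})$, we can stop when $\Phi\leq\delta$.

Otherwise, for each of the $2k$ terms of $\Phi$, find a {\em midpoint}, i.e., a position in $[a,b]$ that splits the term into two equal parts. Give the midpoint a weight equal to the term, and let $c$ be a weighted median. Thus, the midpoints in $[a,c]$ have total weight at least $\Phi/2$, and so do those in $[c,b]$. Determine the type of $c$, and let it replace the one of $a$ and $b$ that has the same type. If the new range is $[a,c]$, every term whose midpoint lies in $[c,b]$ loses at least half of its value, and no term increases. The other case is symmetric. So, $\bigO(k)$ queries reduce the potential to at most $3\Phi/4$, and $\bigO(\log(2k/\delta))$ iterations suffice.
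\end{proof}

We can now describe a call of the protocol on $(C,A)$. If $k=0$, there is nothing to do. If $k=1$, the agent gets $C$. Otherwise, there are two cases.
\begin{itemize}
\item {\em $k$ is even.} Let $\ell=k/(2n)$ and $d_i(s)=v_i(S(s))-v_i(C)/2$ for $s\in[0,\ell]$. A position $s$ is high if $d_i(s)\geq 0$ for at least $k/2$ agents. Since $d_i(\ell)=-d_i(0)$, at least one of the positions $0$ and $\ell$ is high. If both are, set $s'=0$. Otherwise, let $s'$ be the high position given by Lemma~\ref{lem:search}. Recurse on $S(s')$ with the $k/2$ agents who have the largest $d_i(s')$, and on $C\setminus S(s')$ with the other $k/2$ agents.
\item {\em $k$ is odd.} Fix the thresholds $\theta_i=v_i(C)/k$, and let every agent of $A$ evaluate every slot of $C$. Execute steps of the procedure of Section~\ref{sec:alg} until the number of waiting agents is even, and then recurse on the free cake and the waiting agents. A sliding step is implemented as follows. A position is high if some waiting agent accepts the window of length $1/n$ of the free cake at that position. Apply Lemma~\ref{lem:search}, starting from an unwanted and a wanted slot. Give the window $S(s)$ at the {\em low} position to an agent who accepts $S(s')$.
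\end{itemize}
In both cases, the new boundary points have been evaluated by all agents who take part in the recursive calls.

\begin{lemma}\label{lem:rw}
The protocol is well defined and returns an admissible $\epsilon$-proportional allocation.
\end{lemma}

\begin{proof}
Define the {\em average} of an agent $i\in A$ in a call on $(C,A)$ to be $v_i(C)/|A|$. We show that each call either serves her with a piece worth at least her average minus $\delta$, or passes her to a call in which her average is smaller by at most $\delta$.

Let $k$ be even. Since $s'$ is high, the agents sent to $S(s')$ have $d_i(s')\geq 0$, and their averages do not decrease. Also, at least $k/2$ agents have $d_i(s')\leq\delta$. If both $0$ and $\ell$ are high, this follows from $d_i(0)=-d_i(\ell)$. Otherwise, more than $k/2$ agents have $d_i(s)<0$ at the low position $s$, and $d_i(s')\leq d_i(s)+\delta$. So, each agent sent to $C\setminus S(s')$ values it at least $v_i(C)/2-\delta$. Her average decreases by at most $2\delta/k\leq\delta$.

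Let $k$ be odd. Every piece allocated in the call is worth less than $\theta_i$ to each agent $i$ who keeps waiting. For a matching step, this is the guarantee of Lemma~\ref{lem:matching}. For a sliding step, it holds since the position $s$ is low. Hence, when $k'$ agents are waiting, each of them values the free cake at least $k'\theta_i$. In particular, some slot is wanted whenever $k'\geq 1$, so the sliding step can be executed. It also follows that averages do not decrease in the recursive call. An agent who is served gets at least $\theta_i$ in a matching step, and at least $v_i(S(s'))-\delta\geq\theta_i-\delta$ in a sliding step.

Each agent starts with average $1/n$ and takes part in at most $n$ calls. So, she gets value at least $1/n-n\delta=1/n-\epsilon$. All pieces have length exactly $1/n$. Finally, view the slots of a matching step as being removed one at a time. Then, the output is obtained from $[0,1]$ by repeatedly splitting a piece into a window and the rest, both of positive length. There are $n-1$ such splits, and each of them creates at most two cuts.
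\end{proof}

We now count the queries. A call with even $k$ performs at most one search. A call with odd $k$ uses $\bigO(k^2)$ queries to evaluate the slots, and its matching steps need no further queries. It also performs at most one search, because a sliding step makes the number of waiting agents even. So, the worst-case number $T(k)$ of queries for at most $k$ agents satisfies $T(1)=0$ and
$$T(k)\leq 2\,T(\lfloor k/2\rfloor)+\bigO\left(k^2+k\log(n/\epsilon)\right).$$
Apart from queries, the protocol only sorts numbers, computes matchings, and maintains lists of $\bigO(n)$ intervals. Solving the recurrence gives the main result of this section.

\begin{theorem}\label{thm:rw}
For any number $n$ of agents with additive valuations and any $\epsilon\in(0,1)$, a deterministic Robertson--Webb protocol finds an equal-length $\epsilon$-proportional allocation with at most $2n-2$ cuts. It uses $\bigO(n^2+n\log n\log(n/\epsilon))$ queries and a number of arithmetic operations that is polynomial in $n$ and $\log(1/\epsilon)$.
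\end{theorem}

\section{A lower bound on the number of queries}\label{sec:lower}
The dependence on $\epsilon$ in Theorem~\ref{thm:rw} is the best possible, and its coefficient is optimal up to a factor of $\bigO(\log n)$.

\begin{theorem}\label{thm:lower}
Let $0<\epsilon<1/(80n^2)$. Every deterministic Robertson--Webb protocol that always returns an equal-length $\epsilon$-proportional allocation with at most $2n-2$ cuts makes at least
$$\frac{n-1}{2}\,\log_{20}\frac{1}{80n^2\epsilon}$$
queries in the worst case, even when the agents have identical valuations.
\end{theorem}

We use instances in which the bound on the number of cuts almost determines $n-1$ of them. An adversary then forces the protocol to search for each of these cuts separately.

\subsection{The instances}
All agents have the valuation $v$ with distribution function $F(x)=x/2+G(x)$. Here, $G$ is continuous, $G(0)=0$, and $G(x)=1/2$ for $x\geq 1/2$. On $[0,1/2]$, the function $G$ is piecewise linear with slopes in $[4/5,4/3]$. We call such a function $G$ {\em legal}. Let $t_j=j/(2n)$ for $j=1,\dots,n-1$. The counting of cuts in the next proof is the one that \citet{KRS26} use for their lower bound of $2n-2$.

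\begin{claim}\label{claim:rigid}
For a legal $G$, every admissible $\epsilon$-proportional allocation has exactly $n-1$ cuts $x_1<\dots<x_{n-1}$ in $(0,1/2)$, and they satisfy $|G(x_j)-t_j|\leq n\epsilon$.
\end{claim}

\begin{proof}
Let $\gamma$ be the measure with distribution function $G$. We have $v(X_i)=1/(2n)+\gamma(X_i)$, and thus $\gamma(X_i)\geq 1/(2n)-\epsilon>0$. These $n$ numbers add up to $1/2$, so each is at most $1/(2n)+n\epsilon$. Hence,
$$0<\lambda(X_i\cap[0,1/2])\leq\frac54\left(\frac{1}{2n}+n\epsilon\right)<\frac1n.$$
So, every piece has positive length in both halves of the cake. This requires $n-1$ cuts in $(0,1/2)$ and $n-1$ cuts in $(1/2,1)$, and there are no other cuts. The $n$ intervals of the left half therefore belong to distinct agents. Summing the lower bounds on $\gamma(X_i)$ on each side of $x_j$, we get $G(x_j)\geq t_j-j\epsilon$ and $1/2-G(x_j)\geq 1/2-t_j-(n-j)\epsilon$.
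\end{proof}

\subsection{The adversary}
The function $F$ is strictly increasing. A {\em basic query} asks for $F(x)$ or for $F^{-1}(y)$. Each Robertson--Webb query can be answered with two basic queries.

The adversary maintains disjoint open intervals $I_j=(a_j,b_j)$ of lengths $\ell_j$, for $j=1,\dots,n-1$. It has fixed $G$ outside these intervals, with
$$G(a_j)=t_j-\ell_j/2\qquad\text{and}\qquad G(b_j)=t_j+\ell_j/2.$$
Initially, $I_j$ is centred at $t_j$ and has length $1/(2n)$, and $G(x)=x$ on the rest of $[0,1/2]$.

To {\em refine} $I_j$, with centre $c$ and length $\ell$, the adversary replaces it by one of the two intervals of length $\ell/20$ that are centred at $c-\ell/10$ and $c+\ell/10$. It sets $G$ to $t_j-\ell/40$ and $t_j+\ell/40$ at the new endpoints, and interpolates linearly on the two discarded parts. These parts have lengths $15\ell/40$ and $23\ell/40$, and $G$ increases by $19\ell/40$ on each. So, the new slopes $19/15$ and $19/23$ lie in $[4/5,4/3]$. At any time, the adversary can therefore obtain a legal function by using slope $1$ on all current intervals. We call this function the {\em completion}.

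The two possible refinements of $I_j$ are disjoint. Their images under $F$ are disjoint too. Indeed, if the refinement with centre $c'$ is chosen, its image is the open interval with centre $t_j+c'/2$ and length $3\ell/40$. The two possible centres are at distance $\ell/10>3\ell/40$.

When asked for $F(x)$ with $x\in I_j$, the adversary chooses a refinement of $I_j$ that does not contain $x$. When asked for $F^{-1}(y)$ with $F(a_j)<y<F(b_j)$, it chooses a refinement whose image does not contain $y$. For any other basic query, it changes nothing. In all cases, the answer is now determined by the part of $G$ that has been fixed.

Suppose that the protocol stops after $I_j$ has been refined $q_j$ times, for $j=1,\dots,n-1$. The completion is consistent with all answers. So, by Claim~\ref{claim:rigid}, the output has exactly $n-1$ cuts $x_1<\dots<x_{n-1}$ in $(0,1/2)$. Refine each $I_j$ once more so that it does not contain $x_j$, and let $G$ be the new completion. It is consistent with all answers as well, so the same output must be $\epsilon$-proportional for it. Since $G$ is non-decreasing and $x_j\notin I_j$, Claim~\ref{claim:rigid} gives
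$$n\epsilon\geq|G(x_j)-t_j|\geq\frac{\ell_j}{2}=\frac{20^{-q_j}}{80n}.$$
Thus, $q_j\geq\log_{20}(1/(80n^2\epsilon))$ for every $j$. Each basic query causes at most one refinement, so the protocol has made at least $\frac12\sum_j q_j$ queries. Theorem~\ref{thm:lower} follows.

\section{Concluding remarks}\label{sec:open}
We have shown that the optimal number of cuts for equal-length proportional division can be attained constructively and efficiently for every number of agents. Two gaps remain in the query complexity: the factor of $\log n$ between Theorems~\ref{thm:rw} and~\ref{thm:lower}, and the additive term $n^2$, which comes from evaluating all slots when the number of agents is odd. Our lower bound does not cover randomized protocols or protocols that may use more than $2n-2$ cuts.

The main open problem is still the one of \citet{BELS25}: do $\bigO(n)$ cuts suffice for an equal-length envy-free allocation when $n$ is not a prime power? Our procedure gives only one direction of envy-freeness. By statements (a) and (b) in the proof of Lemma~\ref{lem:main}, no agent envies anyone who was served in an earlier step. She may, however, envy agents who are served in the same step or later.

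\end{document}
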